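\documentclass[preprint,reqno,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\is}{is}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Longest Increasing Subsequences of Permutations with Given Descent or Peak Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The permutations with a prescribed descent set form an exponentially small part of $\Sn$, so limit theorems for uniform permutations do not pass to them. We prove that the Baik--Deift--Johansson theorem nevertheless holds inside descent classes and peak classes, with no periodicity or other regularity assumption. First, suppose that all runs of ascents and of descents have length at most $c\sqrt n$, where $c<1/2$. Then the length of the longest increasing subsequence has Tracy--Widom fluctuations, and the top rows of the Robinson--Schensted shape converge jointly to the Airy point process. The centering and scaling are explicit functions of the run lengths, and the constant $1/2$ is best possible for this joint convergence. Second, the same limit holds for every sequence of peak sets whose gaps are at most $c\sqrt n$, where $c<2$. The main tool is an asymptotic product formula for ribbon Schur functions that is uniform in the ribbon.
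\end{abstract}

\end{frontmatter}

\section{Introduction}

For $I\subseteq[n-1]$, write $d_n(I)$ for the number of $\pi\in\Sn$ whose descent set $\{i:\pi_i>\pi_{i+1}\}$ equals $I$. The best known case is that of alternating permutations, where $d_n(I)$ is an Euler number and $d_n(I)/n!\sim(4/\pi)(2/\pi)^n$. No descent set is more popular than this one. Bender, Helton and Richmond \cite{BHR} found the asymptotics of $d_n(I)$ for nearly periodic sets, and Luck \cite{Luck} studied many aperiodic and random ones. Omar and Troyka \cite{OT} proved that every number in $[0,2/\pi]$ occurs as the growth rate $\lim_n(d_n(I\cap[n-1])/n!)^{1/n}$ of some $I\subseteq\mathbb N$.

These results measure how rare a descent class is. The next thing to ask is how far its members resemble arbitrary permutations. Tarrago \cite{Tarrago} proved that their first and last entries are asymptotically independent, and Elizalde and Troyka \cite{ET} studied the proportion of them that are cycles. We take up the length $\is(\pi)$ of the longest increasing subsequence. This is the first row of the Robinson--Schensted shape $\lambda(\pi)=(\lambda_1,\lambda_2,\dots)$.

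Let $A_1>A_2>\cdots$ be the Airy point process. The distribution function $F_{\mathrm{GUE}}$ of $A_1$ is the Tracy--Widom law. The following theorem is due to Baik, Deift and Johansson for $k=1$, and to Okounkov, Borodin--Okounkov--Olshanski and Johansson in general.

\begin{thm}\cite{BDJ,Okounkov,BOO,Johansson}\label{thm:bdj}
Let $\pi$ be uniform in $\Sn$. For each fixed $k$, the vector $\big(n^{-1/6}(\lambda_l-2\sqrt n)\big)_{l\le k}$ converges in distribution to $(A_1,\dots,A_k)$.
\end{thm}

Does this remain true when the descent set is prescribed? Tail estimates for uniform permutations cannot decide the matter. The event $\is(\pi)>3\sqrt n$ has probability $e^{-\Theta(\sqrt n)}$ \cite{DZ}, which makes it far more likely than any descent class. The closest results we know of concern other models. Johansson \cite{Johansson} obtained Tracy--Widom fluctuations for words with independent letters, Kammoun \cite{Kammoun} obtained them for conjugation-invariant permutations with few cycles, and Gerin \cite{Gerin} found the first-order behavior for permutations of a multiset. For the alternating class, Stanley \cite{StanleyAlt} gave exact formulas for the associated character, which have no counterpart for a general $I$.

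To state our answer, cut $[n-1]$ into maximal intervals lying inside $I$ or outside $I$. Call these the \emph{runs}. Let their lengths be $r_1,\dots,r_\nu$, and put $R=\max_j r_j$. Set $\eps_j=1$ for a run of ascents and $\eps_j=-1$ for a run of descents. The function
\begin{equation}\label{eq:S}
S(z)=\frac1z+\sum_{j=1}^\nu\frac{r_jz}{1-\eps_jr_jz}
\end{equation}
has at most one critical point $\zeta$ in $(0,1/R)$. When it has one, define
\begin{equation}\label{eq:musigma}
\mu=S(\zeta),\qquad \sigma=\big(\tfrac12\zeta^2S''(\zeta)\big)^{1/3}.
\end{equation}

\begin{thm}\label{thm:descents}
Fix $c<1/2$. For each $n$ let $I_n\subseteq[n-1]$ be any set with $R\le c\sqrt n$, and let $\pi$ be uniform among the permutations with descent set $I_n$. Then $\zeta$ exists for large $n$, the scale $\sigma$ has order $n^{1/6}$, and for each fixed $k$
\begin{equation}\label{eq:airy}
\Big(\frac{\lambda_1-\mu}{\sigma},\dots,\frac{\lambda_k-\mu}{\sigma}\Big)\longrightarrow(A_1,\dots,A_k)
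\end{equation}
in distribution. In particular, for each real $x$, the number of permutations with descent set $I_n$ and $\is(\pi)\le\mu+x\sigma$ is $(F_{\mathrm{GUE}}(x)+o(1))\,d_n(I_n)$.

For every $c>1/2$ there are sets $I_n$ with $R\le c\sqrt n$ such that \eqref{eq:airy} fails for $k=2$, however $\mu$ and $\sigma$ are chosen.
\end{thm}

The order of the runs affects the growth rate of $d_n(I)$, but it plays no part in $\mu$ and $\sigma$. When the runs are short, their lengths drop out too.

\begin{cor}\label{cor:short}
If $R=o(n^{1/6})$, then \eqref{eq:airy} holds with $2\sqrt n$ and $n^{1/6}$ in place of $\mu$ and $\sigma$.
\end{cor}

The corollary covers alternating permutations, every periodic $I\subseteq\mathbb N$ other than $\emptyset$ and $\mathbb N$, and almost every $I\subseteq\mathbb N$. Its exponent $1/6$ is optimal (Remark~\ref{rmk:multiset}).

There is a parallel result for peak sets $\{i:\pi_{i-1}<\pi_i>\pi_{i+1}\}$, whose enumeration is studied in \cite{BBS,OT}. The \emph{gaps} of a peak set $J\subseteq\{2,\dots,n-1\}$ are the differences $g_0,\dots,g_m$ between consecutive elements of $J\cup\{1,n\}$. Put
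\[
\bar S(z)=\frac1z+\sum_{j=0}^m\frac{g_jz}{1-g_j^2z^2/4}.
\]
This is \eqref{eq:S} with each gap split into two runs of length $g_j/2$ and opposite signs. Define $\bar\zeta,\bar\mu,\bar\sigma$ from $\bar S$ as before.

\begin{thm}\label{thm:peaks}
Fix $c<2$. For each $n$ let $J_n$ be the peak set of some element of $\Sn$, with all gaps at most $c\sqrt n$. If $\pi$ is uniform among the permutations with peak set $J_n$, then \eqref{eq:airy} holds with $\bar\mu$ and $\bar\sigma$. If the largest gap is $o(n^{1/3})$, it also holds with $2\sqrt n$ and $n^{1/6}$.
\end{thm}

The proofs compute exponential moments of the rows of $\lambda$. Such moments were used by Okounkov \cite{Okounkov}, and extracting them with Macdonald operators is the method of Borodin and Corwin \cite{BC}. Ahn \cite{Ahn} showed, for random matrices and related models, that approximate multiplicativity of a generating function leads to the Airy process. We follow that outline. The new ingredient is Proposition~\ref{prop:product}, which supplies the multiplicativity for arbitrary ribbons.

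Section~\ref{sec:def} sets up the notation. Section~\ref{sec:descents} proves Theorem~\ref{thm:descents} and Corollary~\ref{cor:short}, and Section~\ref{sec:peaks} proves Theorem~\ref{thm:peaks}. Section~\ref{sec:conclusion} lists some questions that remain.

\section{Definitions and notation}\label{sec:def}

The \emph{descent word} of a sequence $x_1,\dots,x_n$ of distinct reals is the word $w\in\{0,1\}^{n-1}$ with $w_i=1$ exactly when $x_i>x_{i+1}$. We identify $w$ with the set $I$ of positions of its $1$'s, so runs are maximal blocks of equal letters. Put $P(w)=d_n(I)/n!$, with $P=1$ for the empty word. Then $P(w)$ is the volume of the set of $x\in[0,1]^n$ with descent word $w$; see \cite{ELR} for this point of view.

We use standard facts about symmetric functions from \cite[Ch.~7]{EC2}. A symmetric function $F$ is a polynomial in the power sums, and $F(\tau_1,\tau_2,\dots)$ denotes its value at $p_m=\tau_m$. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. With the usual inner product,
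\begin{equation}\label{eq:pairing}
\Big\langle F,\exp\sum_{m\ge1}\frac{\tau_mp_m}{m}\Big\rangle=F(\tau_1,\tau_2,\dots),
\qquad e^{p_1}=\sum_\lambda\frac{f^\lambda}{|\lambda|!}\,s_\lambda .
\end{equation}
Let $\co(J)$ be the composition of $n$ with partial sums $J\subseteq[n-1]$. The \emph{ribbon Schur function} of $w$ is
\begin{equation}\label{eq:ribbon}
F_w=\sum_{J\subseteq I}(-1)^{|I\setminus J|}h_{\co(J)}.
\end{equation}
MacMahon's inclusion--exclusion formula says that $F_w(1,0,0,\dots)=P(w)$. By a theorem of Gessel \cite{Gessel}, $\langle F_w,s_\lambda\rangle$ counts the standard tableaux of shape $\lambda$ with descent set $I$. A permutation has the same descent set as its recording tableau. Hence, for $\pi$ uniform with descent word $w$,
\begin{equation}\label{eq:law}
\Pr(\lambda(\pi)=\lambda)=\frac{f^\lambda\,\langle F,s_\lambda\rangle}{n!\,F(1,0,0,\dots)}
\end{equation}
with $F=F_w$. For $\pi$ uniform in $\Sn$ the same formula holds with $F=p_1^n$.

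Differentiating \eqref{eq:S} gives
\begin{equation}\label{eq:critical}
z^2S'(z)=-1+\sum_j\frac{r_jz^2}{(1-\eps_jr_jz)^2}.
\end{equation}
The right side increases strictly on $(0,1/R)$. So $\zeta$ is unique if it exists, and $\mu$ is the minimum of $S$ on that interval. Using $S'(\zeta)=0$ we find
\begin{equation}\label{eq:sigma}
\sigma^3=\sum_j\frac{r_j\zeta}{(1-\eps_jr_j\zeta)^3}.
\end{equation}
If $R\zeta\le\theta<1$, then $1-\theta\le\zeta\sqrt{n-1}\le1+\theta$ by \eqref{eq:critical}, and so $\sigma\asymp n^{1/6}$.

We write $O_P$ and $o_P$ for bounds in probability, and \emph{with high probability} means with probability tending to $1$.

\section{Descents}\label{sec:descents}

We prove a more general statement than the first half of Theorem~\ref{thm:descents}. The extra generality will be needed for peaks.

\begin{thm}\label{thm:general}
Fix $\theta\in(0,1)$. Then \eqref{eq:airy} holds along every sequence of descent words, of lengths tending to infinity, for which $\zeta$ exists and $R\zeta\le\theta$.
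\end{thm}

We begin with the effect on $P(w)$ of deleting letters. From this we derive the product formula for $F_w$, and then the moments of $\lambda$.

\subsection{Inequalities for deleting letters}

\begin{lem}\label{lem:one}
If $w'$ arises from $w$ by deleting one letter from a run of length $r$, then
\[
r-1\le \frac{P(w')}{P(w)}\le r+1 .
\]
\end{lem}

\begin{proof}
By symmetry let $w=u0^rv$, where $u$ is empty or ends in $1$, and $v$ is empty or begins with $1$. Let $f(x)$ be the volume of the sequences with descent word $u$ and last entry $x$. Let $g(y)$ be the volume of those with descent word $v$ and first entry $y$. Then $f$ is nonincreasing and $g$ is nondecreasing. Therefore
\[
G(\ell)=\int_0^1f\big((1-\ell)s\big)\,g\big(\ell+(1-\ell)s\big)\,ds
\]
is nondecreasing on $[0,1]$. Substituting $\ell=y-x$ gives
\[
P(w)=\iint_{x<y}f(x)g(y)\frac{(y-x)^{r-1}}{(r-1)!}\,dx\,dy
=\int_0^1G(\ell)(1-\ell)\frac{\ell^{r-1}}{(r-1)!}\,d\ell .
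\]
If $r=1$, then $P(w')=\int_0^1fg=G(0)\le2P(w)$. If $r\ge2$, then $P(w')/P(w)$ is $r-1$ times the mean of $1/\ell$ for the density proportional to $G(\ell)(1-\ell)\ell^{r-1}$. This mean is at least $1$. Since $G$ is nondecreasing and $1/\ell$ is decreasing, the mean is at most its value for constant $G$, which is $(r+1)/(r-1)$.
\end{proof}

Deleting a whole run merges its neighbors, so some care is needed when we iterate.

\begin{lem}\label{lem:many}
Declare each run of $w$ either \emph{kept} or \emph{erased}. Form $w'$ by deleting the erased runs and shortening each kept run $j$ to $d_j+1$ letters, where $0\le d_j\le r_j-1$. Then
\[
P(w')\le P(w)\prod_{j\ \mathrm{kept}}\frac{(r_j+1)!}{(d_j+2)!}\ \prod_{\Gamma}2(R+2)^{|\Gamma|-1}.
\]
Here $\Gamma$ ranges over the maximal groups of consecutive erased runs, and $|\Gamma|$ is the number of letters in $\Gamma$.
\end{lem}

\begin{proof}
We delete one letter at a time, and call the upper bound from Lemma~\ref{lem:one} the cost of the deletion. First shorten the kept runs as prescribed, and shorten each erased run to a single letter. Kept run $j$ costs $(r_j+1)r_j\cdots(d_j+3)$ in total. Each letter taken from an erased run costs at most $R+1$.

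Next, while some group has at least two letters left, delete two adjacent ones. The first is a run of length $1$ and costs $2$. The second then lies in a run of length at most $R+1$ and costs at most $R+2$. After both deletions, all the other runs are as they were.

Now each group has at most one letter. These letters are runs of length $1$ separated by kept runs, so deleting them in turn costs $2$ each. In every group at least one deletion cost $2$, and none cost more than $R+2$.
\end{proof}

\subsection{A product formula for ribbon Schur functions}

Picture $n$ cells in a row, with the letter $w_i$ between cells $i$ and $i+1$. A \emph{tiling} $T$ is a partition of the cells into intervals, called tiles. A tile $B$ of $m$ cells has $m-1$ letters inside it. Give it the weight $\operatorname{wt}(B)=(-1)^ep_m/m$, where $e$ is the number of $1$'s inside it. Let $w/T$ be the word formed by the letters between tiles. The next identity is a form of the expansion of ribbons in \cite[Sec.~4]{NSym}.

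\begin{lem}\label{lem:tilings}
We have $F_w=\sum_TP(w/T)\prod_{B\in T}\operatorname{wt}(B)$.
\end{lem}

\begin{proof}
Since $\sum_ah_au^a=\exp\sum_mp_mu^m/m$, the function $h_a$ is the sum of $\frac1{b!}\prod_i(p_{m_i}/m_i)$ over all compositions $(m_1,\dots,m_b)$ of $a$. Insert this in \eqref{eq:ribbon}. Let $U\subseteq[n-1]$ be the set of positions between the tiles of a tiling $T$. The coefficient of the product of the $p_m/m$ over its tiles is
\[
(-1)^{|I\setminus U|}\sum_{J\subseteq I\cap U}\frac{(-1)^{|(I\cap U)\setminus J|}}{b_1!\,b_2!\cdots},
\]
where $b_i$ is the number of tiles in the $i$th part of $\co(J)$. The sum is MacMahon's formula for $P(w/T)$.
\end{proof}

For example, the four tilings for $w=01$ give
\[
F_{01}=\tfrac13p_1^3+\tfrac14p_2p_1-\tfrac14p_1p_2-\tfrac13p_3=s_{21}.
\]

\begin{prop}\label{prop:product}
For each $\theta\in(0,1)$ there are $\eta_0,C>0$ with the following property. Let $w\in\{0,1\}^{n-1}$ with $n\ge2$, let $y,\eta>0$, and let $\tau_1,\tau_2,\dots$ be complex numbers such that
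\[
(R+2)y\le\theta,\qquad \sum_{m\ge1}|\tau_m|y^{-m}\le\eta\le\eta_0,\qquad \eta ny^2\le1 .
\]
Then, for some $E$ with $|E|\le C\eta ny^2$,
\[
F_w(1+\tau_1,\tau_2,\tau_3,\dots)=P(w)\exp\Big(n\tau_1+\sum_{j=1}^\nu\sum_{m\ge2}\frac{\eps_j^{m-1}r_j^m\tau_m}{m}\Big)(1+E).
\]
\end{prop}

The double sum can be large, and its terms can cancel, so it is not enough to take absolute values in Lemma~\ref{lem:tilings}. We first sum exactly within each run, and estimate only what is left over.

\begin{proof}
Below, $C$ denotes constants depending only on $\theta$, and $\eta_0\le1/2$ is small in terms of $\theta$. In Steps 1--3 we assume $\tau_1=0$ and prove that $|E|\le e^{C\eta ny^2}-1$. Those steps do not use the hypothesis $\eta ny^2\le1$.

\medskip\noindent\emph{Step 1: one run.} For run $j$ put
\[
\psi_j(u)=\sum_{m\ge2}\frac{\eps_j^{m-1}\tau_mu^m}{m},\qquad\omega_j=e^{\psi_j(r_j)},\qquad K_{j,N}(\ell)=[u^N]\,e^{\ell(u+\psi_j(u))}.
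\]
Our goal is to compare $F_w$ with $P(w)\prod_j\omega_j$. Fix $j$, write $r=r_j$, and expand $e^{\ell\psi_j(u)}=\sum_i\gamma_i(\ell)u^i$ for $0\le\ell\le1$. Then $\gamma_0=1$, $\gamma_1=0$, and
\[
K_{j,N}(\ell)=\sum_{i=0}^N\gamma_i(\ell)\frac{\ell^{N-i}}{(N-i)!},\qquad\omega_j=\sum_{i\ge0}\gamma_i(1)r^i .
\]
Comparing coefficients with $\exp\sum_m|\tau_m|u^m$ at $u=1/y$ gives
\begin{equation}\label{eq:gamma}
\sum_i y^{-i}\max_\ell|\gamma_i(\ell)|\le e^\eta,\qquad
|\gamma_i(\ell)|,\ |\gamma_i'(\ell)|\le2\eta y^i\quad(i\ge1).
\end{equation}
Also $|\psi_j(r)|\le\eta$, so $|\omega_j|^{-1}\le e^\eta$.

Say that a function $\phi$ on $[0,1]$ has \emph{price} at most $Q$ if there are $b_d\ge0$ with
\[
|\phi(\ell)|\le\sum_{d=0}^{r-1}b_d\frac{\ell^d}{d!}\quad\text{for all }\ell,\qquad\sum_{d=0}^{r-1}b_d\frac{(r+1)!}{(d+2)!}\le Q .
\]
The weights here are those of Lemma~\ref{lem:many}. The function $\ell^{r-1}/(r-1)!$ has price at most $1$. We make two claims.
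\begin{itemize}
\item[(a)] For $0\le k\le r-1$, the price of $K_{j,r-1-k}/\omega_j$ is at most $e^{2\eta}(r+1)^k$.
\item[(b)] The price of $\Delta_j=K_{j,r-1}/\omega_j-\ell^{r-1}/(r-1)!$ is at most $C\eta ry^2$.
\end{itemize}
Claim (a) follows from \eqref{eq:gamma}, because $\ell^d/d!$ has price at most $(r+1)^{r-1-d}$ and $r+1\le1/y$.

For (b), write $(r-1)_i=(r-1)(r-2)\cdots(r-i)$. Then $(r-1)!\,\omega_j\Delta_j$ equals
\begin{equation}\label{eq:delta}
\sum_{i=2}^{r-1}\Big[(r-1)_i\,\ell^{r-1-i}\gamma_i(\ell)-r^i\ell^{r-1}\gamma_i(1)\Big]-\sum_{i\ge\max(r,2)}r^i\gamma_i(1)\ell^{r-1}.
\end{equation}
Fix $2\le i\le r-1$, and put $M=r-1-i$ and $d=\lfloor M/2\rfloor$. We have
\[
0\le r^i-(r-1)_i\le i^2r^{i-1},\qquad|\gamma_i(\ell)-\ell^i\gamma_i(1)|\le2\eta y^i(i+1)(1-\ell).
\]
Both $d+1$ and $M-d+1$ are at least $(r-i)/2$, which is at least $r/(2(i+1))$. Hence
\[
(1-\ell)\ell^M\le\frac{\ell^d}{M-d+1}\le\frac{2(i+1)}{r}\,\ell^d .
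\]
So the $i$th bracket in \eqref{eq:delta} has modulus at most $6(i+1)^2\eta y^ir^{i-1}\ell^d$. The price of $\ell^d/(r-1)!$ is at most
\[
\frac{r(r+1)}{(d+1)(d+2)}\le8(i+1)^2 .
\]
In the second sum of \eqref{eq:delta} we have $i\ge r$, so its $i$th term has modulus at most $2i\eta y^ir^{i-1}\ell^{r-1}$. Altogether $\Delta_j$ has price at most
\[
48e^\eta\eta\sum_{i\ge2}(i+1)^4y^ir^{i-1}\le48e^\eta\eta ry^2\sum_{i\ge2}(i+1)^4\theta^{i-2},
\]
which proves (b).

\medskip\noindent\emph{Step 2: summing within the runs.} Call the cells $v_0=1$ and $v_j=v_{j-1}+r_j$ \emph{turning cells}, so that run $j$ consists of the letters between $v_{j-1}$ and $v_j$. A tile that contains a turning cell is a \emph{joint}. Group the tilings in Lemma~\ref{lem:tilings} by their set $\B$ of joints.

Given $\B$, call run $j$ erased if $v_{j-1}$ and $v_j$ lie in the same joint, and kept otherwise. If a kept run has $k_j$ of its letters inside joints, then $r_j-1-k_j$ cells lie between its two joints.

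Regard $P(w/T)$ as a volume, with one coordinate for each tile. For a kept run $j$, let $\ell_j$ be $\eps_j$ times the coordinate of its right joint minus $\eps_j$ times that of its left joint. If there are $b$ tiles between the two joints, integrating out their coordinates gives $\ell_j^b/b!$ on the region $\ell_j>0$. Summing over all ways to tile those cells, with weights, gives $K_{j,r_j-1-k_j}(\ell_j)$. Thus
\begin{equation}\label{eq:joints}
F_w(1,\tau_2,\tau_3,\dots)=\sum_\B\ \prod_{B\in\B}\operatorname{wt}(B)\int\prod_{j\ \mathrm{kept}}K_{j,r_j-1-k_j}(\ell_j),
\end{equation}
where the integral is over the part of $[0,1]^\B$ on which every $\ell_j>0$.

If each kernel is replaced by a function $\ell_j^{d_j}/d_j!$, the integral becomes $P(w')$ for the word $w'$ of Lemma~\ref{lem:many}. So if each kernel is replaced by a function of price at most $Q_j$, the integral has modulus at most
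\begin{equation}\label{eq:master}
P(w)\prod_{j\ \mathrm{kept}}Q_j\prod_\Gamma2(R+2)^{|\Gamma|-1}.
\end{equation}
Each group $\Gamma$ consists of the erased runs inside one joint.

\medskip\noindent\emph{Step 3: the error terms.} Divide \eqref{eq:joints} by $P(w)\prod_j\omega_j$. For each kept run with $k_j=0$, write $K_{j,r_j-1}/\omega_j=\ell^{r_j-1}/(r_j-1)!+\Delta_j$, and expand the product. A term is now specified by two sets: the joints with at least two cells, and the runs for which $\Delta_j$ is chosen. When both are empty, the term equals $1$.

Bound every other term by \eqref{eq:master}, (a) and (b). A chosen $\Delta_j$ contributes a factor of at most $C\eta r_jy^2$. Now consider a joint $B$ with $m\ge2$ cells, whose first turning cell is $v_j$. Put $r_0=r_{\nu+1}=0$. We charge the following factors to $B$.
\begin{itemize}
\item Its weight, of modulus at most $\eta y^m$.
\item A factor of at most $e^{2\eta}$ for each run with a letter inside $B$. This comes from (a) for a kept run and from $1/\omega$ for an erased run. There are fewer than $m$ such runs.
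\item The factor $r+1$ from (a) for each letter inside $B$ that belongs to a kept run of length $r$, and the factor $2(R+2)^{|\Gamma|-1}$ if $B$ contains a group $\Gamma$.
\end{itemize}
If $B$ contains a group, the last item is at most $2(R+2)^{m-2}$. If it does not, all its letters belong to runs $j$ and $j+1$. In both cases the last item is at most $(r_j+r_{j+1}+1)(R+2)^{m-2}$.

At most $m$ intervals of $m$ cells contain $v_j$. So the charges of all possible joints add up to at most
\[
\sum_{j=0}^\nu(r_j+r_{j+1}+1)\sum_{m\ge2}m\,\eta y^2e^{2\eta m}\theta^{m-2}\le C\eta ny^2,
\]
provided $e^{2\eta_0}\theta<1$. The factors $C\eta r_jy^2$ also add up to at most $C\eta ny^2$. Summing over all nonempty choices of joints and runs gives $|E|\le e^{C\eta ny^2}-1$.

\medskip\noindent\emph{Step 4: general $\tau_1$.} By homogeneity,
\[
F_w(1+\tau_1,\tau_2,\dots)=(1+\tau_1)^nF_w(1,\tau_2',\tau_3',\dots),\qquad\tau_m'=\tau_m(1+\tau_1)^{-m}.
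\]
Since $|\tau_1|\le\eta y\le\eta$, Steps 1--3 apply to the $\tau_m'$ with $y'=y/(1-\eta)$ and with $(1+\theta)/2$ in place of $\theta$. We have $n\log(1+\tau_1)=n\tau_1+O(\eta^2ny^2)$. Also $|\tau_m'-\tau_m|\le m|\tau_1||\tau_m|(1-\eta)^{-m-1}$, so
\[
\sum_j\sum_{m\ge2}\frac{r_j^m|\tau_m'-\tau_m|}{m}\le2\eta y\sum_j\sum_{m\ge2}|\tau_m|y^{-m}(r_jy')^m\le4\eta^2ny^2 .
\]
As $\eta ny^2\le1$, the proposition follows.
\end{proof}

\subsection{Convergence to the Airy point process}

For $t>0$ write $\kappa_m(t)=2\sinh(mt/2)$. Define a degree-preserving operator on symmetric functions by
\[
D_tF=[z^0]\ \exp\Big(\sum_{m\ge1}\frac{\kappa_m(t)z^mp_m}{m}\Big)\,F\big(p_1+\kappa_1(t)z^{-1},\,p_2+\kappa_2(t)z^{-2},\dots\big).
\]
Up to normalization, this is Macdonald's operator with equal parameters, and it is the operator $\mathcal E_0$ of \cite{OP}. We include the short computation of its eigenvalues.

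\begin{lem}\label{lem:eigen}
We have $D_ts_\lambda=X_t(\lambda)s_\lambda$, where $X_t(\lambda)=(e^t-1)\sum_{l\ge1}e^{t(\lambda_l-l)}$.
\end{lem}

\begin{proof}
Put $q=e^t$ and work in $N\ge|\lambda|$ variables. Let $T_i$ replace $x_i$ by $qx_i$. The formula for $s_\lambda$ as a quotient of alternants gives
\[
\sum_i\prod_{j\ne i}\frac{qx_i-x_j}{x_i-x_j}\,T_is_\lambda=\sum_{l\le N}q^{\lambda_l+N-l}s_\lambda .
\]
Consider the rational function
\[
\frac1u\prod_j\frac{qu-x_j}{u-x_j}\cdot s_\lambda\big(p_1+(q-1)u,\,p_2+(q^2-1)u^2,\dots\big).
\]
Its residue at $0$ is $s_\lambda$, and its residue at $x_i$ is $q-1$ times the $i$th summand above. These residues add up to $q^NX_t(\lambda)s_\lambda$. Near infinity the product over $j$ equals $q^N\exp\sum_m(1-q^{-m})p_mu^{-m}/m$. Substituting $u=q^{-1/2}z^{-1}$ shows that the residues also add up to $q^ND_ts_\lambda$.
\end{proof}

Apply $D_{t_1}\cdots D_{t_k}$ to $e^{p_1}$, using a variable $z_i$ for $D_{t_i}$. For $i<j$, the shift of the $p_m$ in $D_{t_i}$ acts on the exponential created by $D_{t_j}$. It produces the factor
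\[
H_{ij}=\exp\sum_{m\ge1}\frac{\kappa_m(t_i)\kappa_m(t_j)\rho^m}{m}
=\frac{(1-\rho e^{(t_i-t_j)/2})(1-\rho e^{(t_j-t_i)/2})}{(1-\rho e^{(t_i+t_j)/2})(1-\rho e^{-(t_i+t_j)/2})},
\]
where $\rho=z_j/z_i$. Now pair the result with $F$ and use \eqref{eq:pairing}. For $\lambda$ with law \eqref{eq:law}, we get
\begin{equation}\label{eq:integral}
\EE\prod_{i=1}^kX_{t_i}(\lambda)=\oint\!\cdots\!\oint\frac{F(1+\tau_1,\tau_2,\dots)}{F(1,0,\dots)}\prod_{i<j}H_{ij}\prod_{i=1}^ke^{\kappa_1(t_i)/z_i}\frac{dz_i}{2\pi\ii z_i},
\end{equation}
where $\tau_m=\sum_i\kappa_m(t_i)z_i^m$. The contours are any circles about $0$ with $|z_j/z_i|<e^{-(t_i+t_j)/2}$ for $i<j$. On such circles all the series converge absolutely, and $F$ is a polynomial, so the integral extracts the constant term.

Put
\[
\xi_l=\frac{\lambda_l-l-\mu}{\sigma},\qquad Y(\alpha)=\sum_{l\ge1}e^{\alpha\xi_l}\quad(\alpha>0).
\]

\begin{lem}\label{lem:moments}
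Under the hypothesis of Theorem~\ref{thm:general}, for all $\alpha_1,\dots,\alpha_k>0$, the expectation $\EE\prod_iY(\alpha_i)$ tends to a finite limit that depends only on the $\alpha_i$. The same limit is obtained when $\pi$ is uniform in $\Sn$, $\mu=2\sqrt n$ and $\sigma=n^{1/6}$.
\end{lem}

\begin{proof}
Implied constants may depend on $\theta$ and the $\alpha_i$. Take $t_i=\alpha_i/\sigma$, so that $X_{t_i}=(e^{t_i}-1)e^{t_i\mu}Y(\alpha_i)$. Fix reals $x_i$ with $x_i-x_j>(\alpha_i+\alpha_j)/2$ for $i<j$. In \eqref{eq:integral} put
\[
z_i=\zeta e^{u_i/\sigma},\qquad\re u_i=x_i,\qquad|\im u_i|\le\pi\sigma .
\]

Let $y=\theta^{-1/2}\zeta$. Then $(R+2)y\le\theta^{1/3}$ for large $n$, and $ny^2=O(1)$. Since $\kappa_m(t)\le mte^{mt/2}$, we also have $\sum_m|\tau_m|y^{-m}=O(1/\sigma)$. Thus Proposition~\ref{prop:product} applies on the whole contour, with $E=O(1/\sigma)$.

Recall that $\sum_jr_j=n-1$ and that $\kappa_m(t)/m=\int_{-t/2}^{t/2}e^{mv}\,dv$. Expanding \eqref{eq:S} in powers of $z$, we obtain, uniformly on the contour,
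\begin{equation}\label{eq:factor}
\frac{F_w(1+\tau_1,\tau_2,\dots)}{P(w)}\prod_ie^{\kappa_1(t_i)/z_i}=(1+o(1))\prod_i\exp\int_{-t_i/2}^{t_i/2}S(z_ie^v)\,dv .
\end{equation}
With $V(u)=S(\zeta e^u)-\mu$, it follows that
\begin{equation}\label{eq:saddle}
\EE\prod_iY(\alpha_i)=\int(1+o(1))\prod_{i<j}H_{ij}\prod_i\exp\Big(\int_{-t_i/2}^{t_i/2}V\big(\tfrac{u_i}\sigma+v\big)\,dv\Big)\frac{du_i}{2\pi\ii\,\alpha_i}.
\end{equation}

We have $V(0)=V'(0)=0$ and $V''(0)=2\sigma^3$. Since $R\zeta\le\theta$, the function $V$ is $O(\sigma^3)$ on a fixed strip around the imaginary axis. Its derivatives obey the same bound on a narrower strip. By Taylor's theorem, for fixed $u_i$ the inner integral tends to $\alpha_iu_i^2+\alpha_i^3/12$. Also
\[
H_{ij}\longrightarrow H^*_{ij}=\frac{(u_i-u_j)^2-(\alpha_i-\alpha_j)^2/4}{(u_i-u_j)^2-(\alpha_i+\alpha_j)^2/4}.
\]

It remains to dominate the integrand. Each factor in the denominator of $H_{ij}$ has modulus at least a constant times $1/\sigma$, and differs from the factors in the numerator by $O(1/\sigma)$. So $H_{ij}=O(1)$.

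If $a$ is real and $|a|s<1$, the real part of $z/(1-az)$ on the circle $|z|=s$ is largest at $z=s$. Apply this to each term of the sum in \eqref{eq:S}, and keep the term $1/z$ exactly. For real $b=O(1/\sigma)$ and $|\varphi|\le\pi$, this gives
\[
\re V(b+\ii\varphi)\le V(b)-\frac{1-\cos\varphi}{\zeta e^b}\le O(\sigma)-\delta\sigma^3\varphi^2
\]
with a constant $\delta>0$. Hence the real part of the $i$th inner integral in \eqref{eq:saddle} is at most $O(1)-\delta\alpha_i(\im u_i)^2$. By dominated convergence, \eqref{eq:saddle} tends to
\[
\int\prod_{i<j}H^*_{ij}\prod_ie^{\alpha_iu_i^2+\alpha_i^3/12}\frac{du_i}{2\pi\ii\,\alpha_i},
\]
taken over the lines $\re u_i=x_i$.

For uniform permutations take $F=p_1^n$, $S(z)=1/z+nz$ and $\zeta=n^{-1/2}$. Then \eqref{eq:factor} holds because $(1+\tau_1)^n=(1+o(1))e^{n\tau_1}$. The rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
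We first identify the limit in Lemma~\ref{lem:moments}. Let $\pi$ be uniform in $\Sn$. By Theorem~\ref{thm:bdj}, $(\xi_l)_{l\le L}$ converges to $(A_l)_{l\le L}$ for each $L$. We have
\[
\sum_{l>L}e^{\alpha\xi_l}\le e^{\alpha\xi_L/2}\,Y(\alpha/2),
\]
the variable $Y(\alpha/2)$ is tight, and $A_L\to-\infty$ almost surely. So the $Y(\alpha_i)$ converge jointly in distribution to the sums $\sum_le^{\alpha_iA_l}$. Their product is bounded in $L^2$ by Lemma~\ref{lem:moments}, so its expectation converges as well. Therefore, in the setting of the theorem too,
\begin{equation}\label{eq:laplace}
\EE\prod_iY(\alpha_i)\longrightarrow\EE\prod_i\sum_le^{\alpha_iA_l}\qquad\text{for all }\alpha_1,\dots,\alpha_k>0 .
\end{equation}

Let $M_k^{(n)}$ be the $k$th factorial moment measure of $\{\xi_l\}$. It assigns to a subset of $\mathbb R^k$ the expected number of $k$-tuples of distinct points lying in it. Let $M_k$ be the corresponding measure for the Airy process.

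By inclusion--exclusion over coinciding indices, \eqref{eq:laplace} shows that the Laplace transform of $M_k^{(n)}$ converges to that of $M_k$ on $(0,\infty)^k$. The continuity theorem for moment generating functions then shows that the finite measures $e^{s_1+\dots+s_k}M_k^{(n)}(ds)$ converge weakly to $e^{s_1+\dots+s_k}M_k(ds)$. As $M_k$ has a density, $M_k^{(n)}$ converges to $M_k$ on every product of half-lines $(x_i,\infty)$.

Consequently all joint moments of the counts $N(x)=\#\{l:\xi_l>x\}$ converge to those of the Airy counts. The Airy process is determinantal with a positive semidefinite kernel. By Hadamard's inequality, the $k$th factorial moment of an Airy count is at most the $k$th power of its mean, which is finite. These counts therefore have exponential moments, and their joint law is determined by its moments. So $(N(x_1),\dots,N(x_k))$ converges in distribution.

Finally, $\xi_l\le x$ exactly when $N(x)<l$, and $l/\sigma\to0$ for fixed $l$. This proves \eqref{eq:airy}.
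\end{proof}

\subsection{The threshold and some examples}

\begin{proof}[Proof of Theorem~\ref{thm:descents}]
For $c<1/2$ choose $\theta<1$ with $\theta/(1+\theta)>c$. At $z=\theta/R$ the right side of \eqref{eq:critical} is at least
\[
-1+\frac{(n-1)\theta^2}{R^2(1+\theta)^2},
\]
which is positive for large $n$. So $\zeta$ exists, $R\zeta\le\theta$, and Theorem~\ref{thm:general} gives the first half.

For the second half we need an observation. Take $m$ independent uniform numbers in an interval. Cut the sequence into blocks, all of size $(\gamma+o(1))\sqrt m$ with $0<\gamma<1/2$, and sort each block decreasingly. Call the result a \emph{block sequence}. With high probability there is an ascent between every two consecutive blocks. Given this, the relative order is uniform in a descent class to which the first half applies. For this class and $z\asymp m^{-1/2}$,
\[
S(z)=\frac1z+(1+o(1))\frac{mz}{1+\gamma\sqrt m\,z}.
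\]
Minimizing gives $\mu=(2-\gamma+o(1))\sqrt m$. So the first two rows of the shape of a block sequence are both $(2-\gamma+o_P(1))\sqrt m$.

Now let $c>1/2$. We may assume $c<1$. Choose $\beta$ with $1-c<\beta<1/2$. Form a sequence of length $n$ from $\lfloor c\sqrt n\rfloor$ independent uniform numbers in $[0,1]$, sorted increasingly, followed by an independent block sequence in $[0,1]$ with $\gamma=\beta$. Let $\lambda$ be the shape of the whole sequence and $\lambda'$ that of the block sequence. By the Pieri rule for the product of a row and a tableau \cite[Sec.~1.1]{Fulton}, $\lambda/\lambda'$ is a horizontal strip. Thus $\lambda_2'\le\lambda_2\le\lambda_1'$, and
\begin{equation}\label{eq:second}
\lambda_2=(2-\beta+o_P(1))\sqrt n .
\end{equation}

Fix a small $s>0$. The increasing part has $(cs+o_P(1))\sqrt n$ entries below $s$. Condition on the number of entries above $s$ in each block. With high probability these entries form a block sequence with $m\sim(1-s)n$ and $\gamma=\beta\sqrt{1-s}$. Joining the two increasing subsequences gives
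\[
\lambda_1/\sqrt n\ \ge\ cs+2\sqrt{1-s}-\beta(1-s)-o_P(1).
\]
The main term is $2-\beta+(c+\beta-1)s+O(s^2)$, which exceeds $2-\beta$ for small $s$. So for some $\delta>0$ we have $\lambda_1-\lambda_2\ge\delta\sqrt n$ with high probability.

Now condition on a descent just after the increasing part and on ascents between all the blocks. This event has probability at least $1/2-o(1)$, so both conclusions persist. The conditioned permutation is uniform in a descent class with $R\le c\sqrt n$. If \eqref{eq:airy} held for it with $k=2$, then \eqref{eq:second} would force $\sigma=o(\sqrt n)$, because $A_2$ is not constant. That would give $\lambda_1-\lambda_2=o_P(\sqrt n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:short}]
By \eqref{eq:critical}, $\zeta\sqrt n=1+O(R/\sqrt n)$. So $\mu=2\sqrt n+O(R)$ by \eqref{eq:S}, and $\sigma\sim n^{1/6}$ by \eqref{eq:sigma}.
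\end{proof}

\begin{rmk}\label{rmk:multiset}
Let $I_n$ consist of the multiples of $a$, where $2\le a\le c\sqrt n$ and $c<1/2$. In the relevant range of $z$ we have $S(z)=1/z+nz/(1-az)+O(1)$, and one finds
\[
\mu=2\sqrt n+a+O(1),\qquad\sigma\sim n^{1/6}(1+a/\sqrt n)^{2/3}.
\]
So Corollary~\ref{cor:short} fails when $a$ has order $n^{1/6}$.

The same centering and scaling give Tracy--Widom fluctuations for the longest weakly increasing subsequence of a uniform word in which each of $n/a$ letters occurs exactly $a$ times. This is the model of \cite{Gerin}. Indeed, that length is distributed as $\is(\pi)$ for $\pi$ uniform with descent set contained in $I_n$. If $a\ge\log_2n$, the descent set is all of $I_n$ with high probability. Otherwise $R=O(\log^2n)$ with high probability, and we apply Corollary~\ref{cor:short} conditionally on the descent set.
\end{rmk}

\begin{rmk}
Let $I$ be the set of perfect squares, a set of growth rate $0$ discussed in \cite{Luck,OT}. Here $R\sim2\sqrt n$, yet Theorem~\ref{thm:general} still applies. For $|x|<1$ and $x\neq0$,
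\[
n^{-1/2}\,S\Big(\frac{x}{2\sqrt n}\Big)\longrightarrow\frac{2-\log(1-x)}{x}-1
\]
locally uniformly, and the limit has its minimum on $(0,1)$ at an interior point. So $\is(\pi)$ has Tracy--Widom fluctuations about $\mu\sim K\sqrt n$, where $K\approx3.505$ is the positive root of $K-\log(1+K)=2$.
\end{rmk}

\section{Peaks}\label{sec:peaks}

A peak class is a union of descent classes. To prove Theorem~\ref{thm:peaks}, we show that the random centering $\mu$ moves by only $O_P(1)$ across this union.

A permutation has a peak set with gaps $g_0,\dots,g_m$ exactly when its descent word has the form
\[
w=1^{b_0}0^{a_0}\,1^{b_1}0^{a_1}\cdots1^{b_m}0^{a_m},\qquad a_j+b_j=g_j,
\]
with all exponents positive except possibly $b_0$ and $a_m$. For a uniform member of the peak class, each such word has probability proportional to $P(w)$. Put $Z_j=a_j-b_j$.

\begin{lem}\label{lem:valley}
Given all $Z_i$ with $i\ne j$, the conditional mean of $Z_j$ has modulus at most $2$, and its conditional second moment is at most $12g_j$. If all gaps are at most $c\sqrt n$, then $\max_j|Z_j|=o_P(\sqrt n)$.
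\end{lem}

\begin{proof}
Fix the other gaps, drop the index $j$, and let $q(a)$ be the conditional probability of the value $a$. Suppose $a$ and $a+1$ are both possible. Deleting a $1$ from this gap in the word for $a$ gives the same result as deleting a $0$ from it in the word for $a+1$. By Lemma~\ref{lem:one},
\begin{equation}\label{eq:balance}
q(a)\,\beta(a)=q(a+1)\,\alpha(a+1),
\end{equation}
where $|\alpha(a)-a|\le1$ and $|\beta(a)-(g-a)|\le1$. Put $\alpha=0$ at the least possible value of $a$ and $\beta=0$ at the greatest. These choices obey the same bounds.

Summing \eqref{eq:balance} against a function $f$ gives $\EE[\beta f(Z)]=\EE[\alpha f(Z-2)]$. Note that $|\alpha-\beta-Z|\le2$. Taking $f=1$ gives $|\EE Z|\le2$. Taking $f(Z)=Z$ gives $\EE[(\alpha-\beta)Z]=2\EE\alpha$, so
\[
\EE Z^2\le2(g+1)+2\EE|Z|\le2g+4+\tfrac12\EE Z^2 .
\]
Hence $\EE Z^2\le4g+8\le12g$.

Finally fix a small $\delta>0$. When $a-b\ge\delta\sqrt n/2$, equation \eqref{eq:balance} gives
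\[
\frac{q(a+1)}{q(a)}\le\frac{b+1}{a}\le1-\frac{\delta}{4c}
\]
for large $n$. So every value with $Z>\delta\sqrt n$ has probability exponentially small in $\sqrt n$. The case $Z<-\delta\sqrt n$ is symmetric, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peaks}]
Choose constants $1<\rho_3<\rho_2<\rho_1$ and $\theta<1$ with $\rho_1c/2<\theta$, and put $z_i=\rho_i/\sqrt n$. By Lemma~\ref{lem:valley}, the random descent word $w$ satisfies $Rz_1\le\theta$ with high probability. We work on this event, and write $S$ for the function \eqref{eq:S} of $w$.

Gap $j$ contributes
\[
\frac{a_jz}{1-a_jz}+\frac{b_jz}{1+b_jz},\qquad a_j=\frac{g_j+Z_j}2,\quad b_j=\frac{g_j-Z_j}2,
\]
to $S(z)$. At $Z_j=0$ this is its contribution to $\bar S(z)$. For complex $|z|\le z_1$, the first derivative of this expression with respect to $Z_j$ is $O(g_j/n)$, and the second is $O(1/n)$. Hence, uniformly for $|z|\le z_1$,
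\[
S(z)-\bar S(z)=L(z)+O\Big(\frac1n\sum_jZ_j^2\Big),\qquad L(z)=\sum_je_j(z)Z_j,
\]
where the $e_j$ are nonrandom holomorphic functions with $e_j=O(g_j/n)$. The error term is $O_P(1)$ by Lemma~\ref{lem:valley}.

To bound $L(z)$, subtract from each $Z_j$ its conditional mean given $Z_0,\dots,Z_{j-1}$. These means have modulus at most $2$, so they contribute $O(\sum_jg_j/n)=O(1)$. What remains is a sum of martingale differences, with second moment $O(\sum_jg_j^3/n^2)=O(1)$. Thus $\EE|L(z)|=O(1)$ uniformly on $|z|=z_1$. Cauchy's integral formula now gives
\begin{equation}\label{eq:close}
\sup_{|z|\le z_2}|S(z)-\bar S(z)|=O_P(1).
\end{equation}
By Cauchy's estimates, $z(S-\bar S)'$ and $z^2(S-\bar S)''$ are also $O_P(1)$, uniformly on $|z|\le z_3$.

For $0<z\le z_3$ we have $z^2\bar S'(z)\ge(n-1)z^2-1$. So $z_3\bar S'(z_3)$ is at least a positive constant times $\sqrt n$. It follows that $\bar\zeta<z_3$. It also follows that, with high probability, $\zeta$ exists and $\zeta<z_3$, so that $R\zeta\le\theta$.

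The numbers $\mu$ and $\bar\mu$ are the minima of $S$ and $\bar S$ on $(0,z_3]$, so $\mu=\bar\mu+O_P(1)$ by \eqref{eq:close}. The increasing function $z^2\bar S'(z)$ has derivative at least $(n-1)z/4$, and its value at $\zeta$ is $O_P(n^{-1/2})$. Therefore $\zeta/\bar\zeta\to1$ in probability. Then \eqref{eq:musigma} gives $\sigma/\bar\sigma\to1$ in probability.

Theorem~\ref{thm:general} holds along every sequence of words with $R\zeta\le\theta$, so the convergence in it is uniform over such words. Conditioning on $w$ proves \eqref{eq:airy} with $\bar\mu$ and $\bar\sigma$.

If the largest gap is $g=o(n^{1/3})$, then $\bar S(z)=1/z+(n-1)z+O(ng^2z^3)$ on $(0,z_3]$. So $\bar\mu=2\sqrt n+O(g^2/\sqrt n)=2\sqrt n+o(n^{1/6})$, and $\bar\sigma\sim n^{1/6}$ by \eqref{eq:sigma}.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

The example showing that $1/2$ is best possible has one row that separates from the others. This resembles the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP} for spiked random matrices. We have not determined the fluctuations at or beyond this transition, and we have not proved that the constant $2$ in Theorem~\ref{thm:peaks} is optimal.

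\begin{prob}
Find the limit law of $\is(\pi)$ when $R\zeta\to1$, and when some runs of descents are longer than $1/\zeta$.
\end{prob}

Formula \eqref{eq:law} is not symmetric in the two tableaux. Prescribing the descent sets of both $\pi$ and $\pi^{-1}$ replaces $f^\lambda$ by a second ribbon coefficient, and \eqref{eq:integral} no longer applies.

\begin{prob}
Does \eqref{eq:airy} hold when $\pi$ and $\pi^{-1}$ both have prescribed descent sets with short runs?
\end{prob}

Finally, requiring $\is(\pi)\le x\sqrt n$ with $x<2$ has an exponential cost for uniform permutations \cite{DZ}. It should therefore lower the growth rates of \cite{OT}. Our results suggest that the loss does not depend on the descent set.

\begin{prob}
Let $I\subseteq\mathbb N$ have bounded runs, and let $0<x<2$. Among the permutations with descent set $I\cap[n-1]$, does the proportion with $\is(\pi)\le x\sqrt n$ decay at the same exponential rate as it does in $\Sn$?
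\end{prob}

\end{document}
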